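\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\Tr{\mathop{\rm Trace}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Id{{\rm Id}}
\def\G{{\cal G}}
\def\F{{\cal F}}
\def\vt{\vartheta}
\def\ep{\varepsilon}
\def\sI{{\sf I}}
\def\sV{{\sf V}}
\def\sX{{\sf X}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{A Necessary and Sufficient Condition for the Tracy--Widom Law in Sample Covariance Matrices of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soshnikov [20] proved the Tracy--Widom law for the largest eigenvalues of $X^*X$ when the $n\times p$ matrix $X$ has symmetric sub-Gaussian entries and $n-p=O(p^{1/3})$. Ding and Yang [5] found the optimal tail condition for a fixed entry distribution and $n\asymp p$. We give a criterion valid for all $n\ge p\to\infty$ and for distributions that depend on $n,p$. Put $\theta_{\nu j}=|x_{\nu j}|^2/\sqrt{np}$. For i.i.d.\ entries, under a Lindeberg-type normalization of the variance, the Tracy--Widom law holds if and only if $p^{-1/3}\sum\theta_{\nu j}^2/(1-\theta_{\nu j})_+\to0$ in probability. For a fixed distribution we deduce that the law holds whenever $\min(n,p)\to\infty$ if and only if the fourth moment is finite. We also show that the criterion of Ding and Yang remains valid down to $p\asymp\log^3n$, and no further.
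\end{abstract}

\section{Introduction}

The largest eigenvalues of a Wishart matrix have Tracy--Widom fluctuations as soon as both dimensions are large, whatever their ratio. We determine which non-Gaussian matrices share this property. Since $X^*X$ and $XX^*$ have the same non-zero eigenvalues, we assume $p\le n$. All limits are taken along an arbitrary sequence of pairs $(n,p)$ with $p\to\infty$.

\subsection{Real Sample Covariance Matrices}

Let $A_p=X^tX$, where $X$ is an $n\times p$ matrix with independent real entries $x_{\nu j}$, whose laws may depend on $\nu,j,n,p$. Put
$$\theta_{\nu j}=|x_{\nu j}|^2/\sqrt{np}.$$
We consider three conditions.

\medskip\noindent (i) $\E x_{\nu j}=0$ and $\E|x_{\nu j}|^2=1$.

\medskip\noindent (ii) $np\,\max_{\nu,j}\E[\theta_{\nu j};\,\theta_{\nu j}>1]=o(p^{1/3})$.

\medskip\noindent (iii) With the convention $1/0=\infty$,
\begin{equation}
np\,\max_{\nu,j}\E\min\Bigl\{1,\ \frac{\theta_{\nu j}^2}{p^{1/3}(1-\theta_{\nu j})_+}\Bigr\}\to0 .
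\end{equation}

\subsection{Complex Sample Covariance Matrices}

Here $A_p=X^*X$, the entries are complex, and (i) includes the requirement $\E x_{\nu j}^2=0$. Conditions (ii) and (iii) are unchanged. We treat the two cases together, with $\beta=1$ in the real case and $\beta=2$ in the complex case.

Let $\lambda_1\ge\lambda_2\ge\dots$ denote eigenvalues, and let
$$\mu_{n,p}=(n^{1/2}+p^{1/2})^2,\qquad \sigma_{n,p}=(n^{1/2}+p^{1/2})(n^{-1/2}+p^{-1/2})^{1/3}.$$
We say that {\it the Tracy--Widom law holds} if, for every $k$, the vector $((\lambda_j(A_p)-\mu_{n,p})/\sigma_{n,p})_{j\le k}$ converges in distribution to the $k$ rightmost points of the edge limit of the GOE ($\beta=1$) or GUE ($\beta=2$). These points have continuous distributions and tend to $-\infty$. The first one has the Tracy--Widom distribution $F_\beta$ [21].

The Gaussian case is due to Johansson [12], Johnstone [13], Soshnikov [20] and El Karoui [6]. We use it in the following form ([19], Theorem 1.4).

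\head{Theorem} {\it If the entries are standard real or complex Gaussian variables, the Tracy--Widom law holds along every sequence with $n\ge p\to\infty$.}
\medskip

Universality was first proved in [20], for symmetric sub-Gaussian entries and $n-p=O(p^{1/3})$. Later work went in two directions.

In the first, the shape of $X$ is general and the entries have light tails. P\'ech\'e [17] allowed all ratios, including $n/p\to\infty$, for symmetric sub-Gaussian entries (see also [9]). She remarks that polynomial decay of order above $36$ suffices for her result at finite ratios. Pillai and Yin [18] removed the symmetry for $n\asymp p$. Bloemendal, Knowles, Yau and Yin [2] did so for $\log n\asymp\log p$, when all moments are finite.

In the second, $n\asymp p$ and the assumptions on the entries are weakened. Following the work of Lee and Yin [16] on Wigner matrices, Ding and Yang [5] proved that for i.i.d.\ copies of a fixed variable $x$ the Tracy--Widom law is equivalent to
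\begin{equation}\label{tail}
\lim_{t\to\infty}t^4\,\P(|x|>t)=0 .
\end{equation}
Sparse matrices were treated in [11], and dependent coordinates recently in [4].

For $n/p\to\infty$ and only four moments, the best result we know of is the convergence of $(\lambda_1(A_p)-n)/(2\sqrt{np})$ to $1$ [3]. Our results are the following.

\head{Theorem 1} {\it Let a real or complex sample covariance matrix satisfy {\rm (i)--(iii)}. Then the Tracy--Widom law holds.}

\head{Theorem 2} {\it Suppose that for each $(n,p)$ the entries are identically distributed, and that {\rm (i), (ii)} hold. If $(\lambda_1(A_p)-\mu_{n,p})/\sigma_{n,p}$ converges in distribution to $F_\beta$, then {\rm (iii)} holds.}

\head{Remark 1} Condition (ii) is a normalization. It says that values above $(np)^{1/4}$ carry a share $o(\sigma_{n,p}/\mu_{n,p})$ of the variance. Without a condition of this kind, variance can be hidden in values that are never observed. Both (ii) and (iii) hold if the variables $|x_{\nu j}|^4$ are uniformly integrable, so Theorem 1 contains Theorem 2 of [20].

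\head{Remark 2} For identically distributed entries, (iii) means that
$$p^{-1/3}\sum_{\nu,j}\frac{\theta_{\nu j}^2}{(1-\theta_{\nu j})_+}\to0\quad\mbox{in probability.}$$
The pole at $\theta=1$ is the known threshold at which one entry creates an outlier [1], [10]. The criterion permits $o(p^{1/3})$ entries with $\theta=1/2$, or one entry with $1-\theta\gg p^{-1/3}$. It also covers sparse matrices. If the entries are $\pm\rho^{-1/2}$ with probability $\rho/2$ each and $0$ otherwise, where $\rho\ge1/p$, then the law holds if and only if $\rho p^{1/3}\to\infty$, however large $n$ is.
\medskip

For a fixed distribution we obtain the following statement, in which (ii) is not assumed.

\head{Theorem 3} {\it Let the entries be independent copies of a fixed variable $x$ satisfying {\rm (i)}.

a) The Tracy--Widom law holds along every sequence with $\min(n,p)\to\infty$ if and only if $\E|x|^4<\infty$.

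b) Assume (\ref{tail}). Along a given sequence, the law holds if and only if
\begin{equation}\label{trunc}
\E[\,|x|^4;\ |x|^4\le n\,]=o(p^{1/3}).
\end{equation}

c) Let $p=p(n)$ be defined for all large $n$, with $c\log^3n\le p(n)\le n$ and $p(n+1)\le Cp(n)$. Then the law holds as $n\to\infty$ if and only if (\ref{tail}) holds. On the other hand, along any sequence with $\liminf p/\log^3n=0$ it fails for some $x$ satisfying (\ref{tail}).}

\head{Remark 3} Several of our techniques are known. These are linearization [14], local laws by Schur complements [7], recursive moment estimates [15], Green function comparison [8] performed one row at a time [18], and conditioning on the large entries [16], [5]. A shift of the edge by the fourth moment appears in [15], [11]. The existing local laws do not cover our setting, where $n$ may exceed every power of $p$, so we prove the one we need. The main new step is Lemma 5. It shows that replacing a row by a Gaussian one translates the edge by an amount determined by the law of the row's norm, even when the row has an entry with $\theta$ of order one.
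\medskip

Sections 2 and 3 contain the resolvent estimates and the comparison with the Wishart distribution. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

\section{Resolvent Estimates}

Put
$$a=\sqrt{p/n},\quad s=(np)^{-1/2},\quad Y=s^{1/2}X,\quad M=Y^*Y=\sum_\nu y_\nu^*y_\nu,$$
where $y_\nu$ are the rows of $Y$. Thus $\theta_{\nu j}=|y_{\nu j}|^2$, $ps=a$ and $ns=1/a$. The centering and scaling for $M$ are
$$\lambda_+=a+a^{-1}+2,\qquad \sigma=(1+a)^{4/3}p^{-2/3}.$$

We write $\lesssim$ for an inequality up to a constant, $\|\cdot\|_r$ for the norm in $L^r(\P)$, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. The symbol $O(p^{-\infty})$ means $O(p^{-k})$ for every $k$. An event is {\it overwhelming} if its complement has probability $O(p^{-\infty})$. All estimates are uniform in $n\ge p$.

Fix $\delta=1/200$ and a sufficiently small absolute constant $\ep>0$. Let
$$q=p^{-\ep},\qquad p^{1/3}\le\kappa\le p^{0.97},\qquad \vt=\kappa/p .$$

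\head{Definition} Start from an $n\times p$ matrix with rows $w_\nu$ and independent entries $w$ satisfying
\begin{equation}\label{reg}
|w|\le q,\qquad |\E w|+|\E|w|^2-s|+\E|w|^4\lesssim\kappa s^2,
\end{equation}
and also $|\E w^2|\lesssim\kappa s^2$ in the complex case. Alter $O(\kappa)$ rows, called {\it special}, as follows. Multiply $w_\nu$ by a number $t_\nu\in[0,1]$, and possibly overwrite one entry, in column $i(\nu)$, by a number $b_\nu\ne0$. If no entry is overwritten, put $b_\nu=0$. The columns $i(\nu)$ must be distinct and are also called special. We require
$$\tau_\nu:=t_\nu^2a+|b_\nu|^2\le1+a-\delta .$$
The resulting matrix is called {\it $\kappa$-regular}. The remaining rows and columns are {\it ordinary}. For ordinary rows we put $t_\nu=1$, $b_\nu=0$, $\tau_\nu=a$.
\medskip

In this section and the next, $Y$ denotes a $\kappa$-regular matrix. We often use $n\kappa s^2=\vt$ and $p\kappa s^2=\kappa/n=a^2\vt$.

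\head{Lemma 1} {\it Let $w_j$ be at most $n$ independent variables satisfying (\ref{reg}), possibly multiplied by numbers in $[0,1]$. Let $A$ have zero diagonal, let $r\ge4$, and put $e_r=\kappa s^2q^{r-4}$. Then
\begin{align}
\E\Bigl|\sum c_jw_j\Bigr|^r&\lesssim\Bigl(s\sum|c_j|^2\Bigr)^{r/2}+e_r\sum|c_j|^r,\label{R1}\\
\E\Bigl|\sum c_j(|w_j|^2-\E|w_j|^2)\Bigr|^r&\lesssim\Bigl(\kappa s^2\sum|c_j|^2\Bigr)^{r/2}+e_{2r}\sum|c_j|^r,\label{R2}\\
\E\Bigl|\sum A_{jk}w_j\bar w_k\Bigr|^r&\lesssim(s\|A\|_{HS})^r+e_r^2\sum|A_{jk}|^r\notag\\
&\quad+e_r\sum_j\Bigl(s\sum_k(|A_{jk}|^2+|A_{kj}|^2)\Bigr)^{r/2}.\label{R3}
\end{align}
For $r=2$ the first term on each right-hand side suffices. The last bound also applies to bilinear forms in two independent families.}

\head{Proof of Lemma 1} The first two bounds are Rosenthal's inequality. In (\ref{R1}) the mean is absorbed because $(\kappa s^2\sum|c_j|)^2\le s\sum|c_j|^2$, and the $c_j$ may belong to a Hilbert space. Applying (\ref{R1}) to each of two independent families in turn gives the bilinear bound. Finally, $\sum_{j\ne k}$ is four times the average of $\sum_{j\in S,k\notin S}$ over all subsets $S$. Lemma 1 is proven.
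\medskip

By (\ref{R2}) and Markov's inequality, every row satisfies
\begin{equation}\label{rownorm}
\P\bigl(\bigl||y_\nu|^2-\tau_\nu\bigr|>q\bigr)=n^{-1}O(p^{-\infty}).
\end{equation}
Also $\E(\sum_j|w_{\nu j}|)^r\lesssim(p\sqrt s)^r+(\kappa/n)q^{r-4}$, and $p\sqrt s\le n^{-1/8}$ if $n>p^8$. Hence
\begin{equation}\label{tall}
\P\Bigl(\sum_j|w_{\nu j}|>q^{1/2}\Bigr)=n^{-1}O(p^{-\infty})\qquad\mbox{if } n>p^8 .
\end{equation}

Write the spectral parameter as $z=a+a^{-1}+\omega$, with $\eta=\Im z$. We work in the domain
$${\bf S}=\{1\le\Re\omega\le\log^2p,\ \ p^{-3/4}\le\eta\le1\}$$
and put $N=p\eta$, $d=|z-\lambda_+|$. Define $\zeta$ by $\zeta+\zeta^{-1}=\omega$, $|\zeta|<1$, so that $\Re\zeta>0>\Im\zeta$. Let
$$D(u)=a^{-1}-a-z-azu,\qquad P(u)=1-uD(u).$$
The roots of $P$ are $m=-\zeta/(1+a\zeta)$ and $m^\sharp=-1/(a+\zeta)$, and $\Im m^\sharp<0$. At $z=\lambda_+$ both equal $m_+=-1/(1+a)$. Direct computation gives $|az|\ge1$ and
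\begin{equation}\label{disc}
P'(u)^2=\omega^2-4+4azP(u),\qquad P'(u)=2az(u-m_+)+O(d).
\end{equation}
Moreover $\Im m\lesssim\sqrt d$, and $\Im m\lesssim\eta/\sqrt d$ if $\Re z\ge\lambda_+$.

{\it In this section implied constants may contain fixed powers of $|\omega|$.} They are therefore bounded near $\lambda_+$ and at most polylogarithmic on ${\bf S}$.

Put $G=(M-z)^{-1}$, $g=p^{-1}\Tr G$ and
$$H=\begin{pmatrix}-z&Y^*\\ Y&-\Id\end{pmatrix},\qquad \G=H^{-1}=\begin{pmatrix}G&GY^*\\ YG&YGY^*-\Id\end{pmatrix}.$$
The letters $i,j,k$ index columns of $Y$, the letter $\nu$ indexes rows, and $\alpha,\gamma$ may be of either kind. All entries of $\G$ are bounded by $p^C$, since $|y_\nu|^2\le p+2$. From $G^*G=\eta^{-1}\Im G$ and $MG=\Id+zG$ we get
\begin{gather}
\sum_j|\G_{j\alpha}|^2=\frac{\Im\G_{\alpha\alpha}}\eta,\qquad
s\sum_\nu|\G_{\nu\alpha}|^2\lesssim\frac{1+|\G_{\alpha\alpha}|}p+\frac{\Im\G_{\alpha\alpha}}N,\label{ward}\\
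s\sum_\nu\G_{\nu\nu}=-a^{-1}+a+azg,\qquad s^2\|YGY^*\|_{HS}^2\lesssim\frac1p+\frac{\Im g}N.\label{trace}
\end{gather}
The same holds with the two indices of $\G$ exchanged. It also holds for the inverse $\G^{(J)}$ of $H$ with a set $J$ of one or two indices removed, up to an error $O(s)$ in the first formula of (\ref{trace}). By interlacing, such a removal changes $g$ by $O(1/N)$.

Divide the indices into {\it blocks}, namely the pairs $\{i(\nu),\nu\}$ and singletons. Let $\Pi$ be the block diagonal matrix whose inverse has the entries $1/m$ at $(i,i)$, $-(1+t_\nu^2am)$ at $(\nu,\nu)$, $b_\nu$ at $(\nu,i(\nu))$ and $\bar b_\nu$ at $(i(\nu),\nu)$. The determinant of the block containing $\nu$ is $-(1+\tau_\nu m)$ or $-(1+\tau_\nu m)/m$, and
$$|1+\tau_\nu m|=|1-(\tau_\nu-a)\zeta|/|1+a\zeta|\ge\delta/2 .$$
So the entries of $\Pi$ are bounded by an absolute constant.

\head{Lemma 2} {\it With overwhelming probability, $\max_{\alpha,\gamma}|\G_{\alpha\gamma}-\Pi_{\alpha\gamma}|\le q^{1/5}$ for all $z\in{\bf S}$.}

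\head{Proof of Lemma 2} Let $J$ be a block. For $\alpha\in J$ let $h_\alpha$ be the column $\alpha$ of $H$ restricted to $J^c$. It is independent of $\G^{(J)}$ and contains no $b_\nu$. Schur's formulas read
\begin{gather}
(\G_{JJ})^{-1}=H_{JJ}-(h_\alpha^*\G^{(J)}h_{\alpha'})_{\alpha,\alpha'\in J},\qquad
\G_{J\gamma}=-\G_{JJ}\bigl((h_\alpha^*\G^{(J)})_\gamma\bigr)_{\alpha\in J},\label{schur}\\
\G^{(J)}_{\gamma\gamma'}=\G_{\gamma\gamma'}-\G_{\gamma J}(\G_{JJ})^{-1}\G_{J\gamma'},\label{minor}
\end{gather}
with an analogous formula for $\G_{\gamma J}$.

Fix $z$ and a large constant $C_0$. On the event $\max|\G^{(J)}_{\gamma\gamma'}|\le C_0$, Lemma 1 and (\ref{ward}), (\ref{trace}) show that, with overwhelming probability,
\begin{equation}\label{forms}
h_i^*\G^{(J)}h_i=-a^{-1}+a+azg+O(q^{1/2}),\qquad h_\nu^*\G^{(J)}h_\nu=t_\nu^2ag+O(q^{1/2}),
\end{equation}
and that each of the other forms in (\ref{schur}) is $O(q^{1/2})$. Here the deviations of the variances from $s$, including those due to special rows, contribute $O(\vt)$.

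If $n\le p^8$, a union bound makes these estimates simultaneous in $J$, $\gamma$, and $z$ in a grid of mesh $p^{-C}$. If $n>p^8$ and $J$ is an ordinary row, they all follow from (\ref{tall}). Every entry of $\G$ that involves an ordinary row can be computed from the block of that row. Only $O(p^2)$ further pairs $(J,\gamma)$ are needed, and the union bound applies to them. Since $\G$ is $p^C$-Lipschitz in $z$, we may now argue deterministically for all $z\in{\bf S}$.

Let $\Lambda=\max|\G_{\alpha\gamma}-\Pi_{\alpha\gamma}|$. The entries of $\G$ and of all $\G^{(J)}$ are bounded by $C_0$ if $\eta=1$, by (\ref{rownorm}). They are also bounded by $C_0$ if $\Lambda\le q^{1/10}$, by (\ref{minor}). In either case $1-G_{ii}D(g)=O(q^{1/2})$ for ordinary $i$. Special columns form a fraction $O(\vt)$ of all columns, so averaging gives
$$|g-m|\,|g-m^\sharp|\le|P(g)|\lesssim q^{1/2}.$$
At $\eta=1$ we have $\Im m^\sharp\le-c|\omega|^{-2}$ and $\Im g>0$, so $|g-m|\lesssim q^{1/2}$. Now decrease $\eta$. As long as $|m-m^\sharp|=|\omega^2-4|^{1/2}/|az|$ exceeds a large multiple of $q^{1/4}$, continuity keeps $g$ within $O(q^{1/4})$ of $m$. From then on, both roots are within $O(q^{1/4})$ of $m$. Thus $|g-m|\lesssim q^{1/4}$, and (\ref{schur}), (\ref{forms}) give $\Lambda\le q^{1/5}$. This improves the bound $\Lambda\le q^{1/10}$, which therefore persists as $\eta$ decreases. Lemma 2 is proven.
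\medskip

For an ordinary column $i$, let $\E_i$ be the expectation over that column. Put $g_i=p^{-1}\Tr G^{(i)}$ and $D_i=D(g_i)$, and define $Z_i$ by
$$1/G_{ii}=D_i-Z_i .$$
Then $Z_i=h_i^*\G^{(i)}h_i-s\sum_\nu\G^{(i)}_{\nu\nu}-s$. Consider the overwhelming event that $\G^{(i)}$ has bounded entries and $|g_i-m|\le q^{1/6}$. It is independent of column $i$. On it $|D_i|^{\pm1}\lesssim1$ and
\begin{equation}\label{Z}
|\E_iZ_i|\lesssim\vt,\qquad \E_i|Z_i|^2\lesssim n\max\E|w|^4+\vt^2+\frac1p+\frac{\Im g_i}N\lesssim\vt+\frac{\Im g_i}N .
\end{equation}
Expectations involving $Z_i$ are understood to be restricted to this event. Passing between overwhelming events costs $O(p^{-\infty})$, by the Cauchy--Schwarz inequality and the bound $p^C$ on the entries of $\G$. Put
$$\Theta=\sqrt d+\sqrt\vt+1/N .$$

\head{Lemma 3} {\it a) For $z\in{\bf S}$ and every fixed $r$,
$$\|g-m_+\|_r\lesssim\Theta,\qquad\|P(g)\|_r\lesssim\vt+\Theta^{3/2}N^{-1/2}\lesssim\Theta^2 .$$

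b) If $\kappa=p^{1/3+5\ep}$, then $\lambda_1(M)\le\lambda_++p^{-2/3+20\ep}$ with overwhelming probability.}

\head{Proof of Lemma 3} Write $P=P(g)$, $\rho=(\Im m+q^{1/5})/N$ and
$$\sI=\Im g+\eta+\sqrt\vt+1/N,\qquad \sV=\sqrt d+\sqrt{|P|}+1/N,\qquad \sX=|P|+\sV\rho .$$
A subscript $i$ means that $g$ is replaced by $g_i$. Since $p(g-g_i)=(G^2)_{ii}/G_{ii}$, Lemma 2 and (\ref{ward}) give, for ordinary $i$,
\begin{equation}\label{gi}
|g-g_i|\lesssim\frac{\Im G_{ii}}N\lesssim\min\Bigl\{\rho,\ \frac{\sI_i+|Z_i|}N\Bigr\}.
\end{equation}
By (\ref{disc}), $|P-P_i|\lesssim\min(\sV,\sV_i)\,|g-g_i|$. It follows that $\sI_i\asymp\sI$, $\sV_i\asymp\sV$ and $\sX_i\asymp\sX$.

We have $1-G_{ii}D(g)=-G_{ii}Z_i+O(|g-g_i|)$ and $G_{ii}=(1+G_{ii}Z_i)/D_i$. Averaging over $i$ gives
$$P=-\frac1p\sum_i\frac{Z_i}{D_i}+O\Bigl(\vt+\frac\sI N+\frac1p\sum_i|Z_i|^2\Bigr),$$
where the sums run over ordinary columns. Multiply by $\Phi=P^{r-1}\bar P^r$. Note that $|\Phi|\lesssim\sX_i^{2r-1}$ and
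$$|\Phi-\Phi_i|\lesssim\sX_i^{2r-2}\,\sV_i\,(\sI_i+|Z_i|)/N .$$
Take $\E_i$ first and use (\ref{Z}), which implies $\E_i|Z_i|^2\lesssim\sI_i^2$. We obtain
$$\E|P|^{2r}\lesssim\E\bigl[(\vt+\sI/N)\sX^{2r-1}\bigr]+\E\bigl[\sI^2\sV N^{-1}\sX^{2r-2}\bigr].$$
By Young's inequality,
\begin{equation}\label{rec}
\|\sX\|_{2r}\lesssim\bigl\|\vt+\sI/N+\sI\sqrt{\sV/N}+\sV\rho\bigr\|_{2r}.
\end{equation}

The distance from $g$ to the nearer root of $P$ is $\lesssim\min(\sqrt\sX,\sX/\sqrt d)$, and $\Im m^\sharp<0$. Hence
\begin{equation}\label{img}
\Im g\lesssim\Im m+\min(\sqrt\sX,\sX/\sqrt d).
\end{equation}
In particular $\sI,\sV\lesssim\Theta+\sqrt\sX$. Then (\ref{rec}) gives $\|\sX\|_{2r}\lesssim\vt+N^{-1/2}(\Theta^{3/2}+\|\sX\|_{2r}^{3/4})$, which proves the bound on $P$. The bound on $g-m_+$ follows from (\ref{disc}).

For b), put $K=p^{5\ep}$, $\eta=p^{-2/3}$, and let $\Re z\ge\lambda_++K^4\eta$. Then $N\sqrt d\ge K^2$, $\vt=K/N^2$ and $\Im m\lesssim K^{-2}/N$. Thus $\sI\lesssim\sqrt K/N+\sX/\sqrt d$. By a), $\sV\le q^{-1/100}\sqrt d$ with overwhelming probability. On the right of (\ref{rec}) the terms containing $\sX$ now have coefficient $\lesssim q^{-1/100}/K$ and can be absorbed. This leaves
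$$\|\sX\|_{2r}/\sqrt d\lesssim q^{-1/100}(K^{-1/2}+q^{1/5})/N .$$
By (\ref{img}), $\Im g\le q^{1/6}/N$ with overwhelming probability. An eigenvalue within $\eta$ of $\Re z$ would force $\Im g\ge1/(2N)$. A union bound therefore excludes eigenvalues from $[\lambda_++K^4\eta,\ a+a^{-1}+\log^2p]$.

For larger eigenvalues we use the matrix Bernstein inequality ([22], Theorem 1.4). It states that for independent centered Hermitian $p\times p$ matrices $S_\nu\le3\,\Id$ with $\|\sum\E S_\nu^2\|\le v$, one has $\P(\lambda_1(\sum S_\nu)\ge t)\le p\exp(-t^2/(2v+2t))$. Apply it to the centered versions of $y_\nu^*y_\nu1(|y_\nu|^2\le3)$. We have $\E M\le a^{-1}+O(1)$, because $\|\E Y\|\lesssim1$. For an ordinary row and a unit vector $u$, $\E|y_\nu|^2|y_\nu u|^2\lesssim\kappa s^2+ps^2\lesssim1/n$. The sum of $\E y_\nu^*y_\nu$ over special rows has bounded norm. So $v\lesssim1$, and by (\ref{rownorm}) $\lambda_1\le a^{-1}+\log^2p$ with overwhelming probability. Lemma 3 is proven.
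\medskip

Put $\Delta=G-m_+\Id$ and
$${\cal N}=p^{-1}\sum_j|\Delta_{jj}|^2+p^{-2}\|\Delta\|_{HS}^2,\qquad z_0=\lambda_++\sqrt{-1}\,p^{-2/3}.$$

\head{Lemma 4} {\it Let $z\in{\bf S}$, and let $i$ be an ordinary column.

a) We have $\|\Delta_{ii}\|_2\lesssim\Theta$, and each of
$$\|g-g_i\|_2,\qquad p^{-1}\sum_j\E(|\Delta_{ij}|^2+|\Delta_{ji}|^2),\qquad \E{\cal N},\qquad \bigl\|p^{-2}\|\Delta\|_{HS}^2\bigr\|_2$$
is $\lesssim\Theta^2$.

b) If $|F|,|F_i|\le1$ and $F_i$ is independent of column $i$, then
$$|\E F(G_{ii}-g)|+p^{-1}\sum_{j\ne i}|\E FG_{ij}|\lesssim\Theta(\Theta+\|F-F_i\|_2).$$

c) Let $\kappa=p^{1/3+5\ep}$, $z=z_0$, and suppose that $n\max\E|w|^4\lesssim p^{-2/3}$. For fixed $A$ put ${\cal A}_A=\{|g(z_0)-m_+|\le Ap^{-1/3}\}$. Then $\E[|\Delta_{ij}|^2;{\cal A}_A]\lesssim p^{-2/3}$ for all ordinary $i,j$.}

\head{Proof of Lemma 4} By (\ref{Z}) and Lemma 3, $\|Z_i\|_2\lesssim\Theta$. Since $1/D_i=g_i+P(g_i)/D_i$, we have $|\Delta_{ii}|\lesssim|Z_i|+|g_i-m_+|+|P(g_i)|$. This gives the first bound of a). The others follow from (\ref{gi}), (\ref{ward}) and Lemma 3. Special columns contribute $O(\vt)$ to $\cal N$.

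For b), write
$$G_{ii}-g=Z_i/D_i^2+O(|Z_i|^2+|P(g)|+|g-g_i|).$$
Replace $F$ by $F_i$ in front of the first term and use $|\E_iZ_i|\lesssim\vt$. For $j\ne i$ we have $G_{ij}=-G_{ii}L_j$ with $L_j=(h_i^*\G^{(i)})_j$, and
\begin{equation}\label{L}
|\E_iL_j|\lesssim\vt,\qquad\E_i|L_j|^2\lesssim1/p+\Im G^{(i)}_{jj}/N .
\end{equation}
Hence $p^{-1}\sum_j\E|L_j|^2\lesssim\Theta^2$. Replacing $FG_{ii}$ by $F_im_+$ proves b).

In c) we have $N=p^{1/3}$. On ${\cal A}_A$, $|g_i-m_+|\le(A+C)p^{-1/3}$. The latter event is independent of column $i$ and is contained in ${\cal A}_{A+2C}$. The case $i=j$ follows from the first bound on $\E_i|Z_i|^2$ in (\ref{Z}). For $i\ne j$, (\ref{L}) first gives $\E|G_{ij}|^2\lesssim1/N$, and likewise for $G_{ji}$. By (\ref{minor}), $\Im G^{(i)}_{jj}\lesssim|\Delta_{jj}|+|G_{ij}G_{ji}|$, whose expectation on ${\cal A}_{A+2C}$ is $O(p^{-1/3})$. A second use of (\ref{L}) gives c). Lemma 4 is proven.

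\section{Comparison with the Wishart Distribution}

Let $\tilde Y$ have independent Gaussian entries of variance $s$, each conditioned to have modulus at most $q$, and let $\tilde M=\tilde Y^*\tilde Y$. The conditioning excludes an event of probability at most $2np\exp(-cq^2/s)\to0$, so the Tracy--Widom law holds for $\tilde M$. The matrix $\tilde Y$ is $\kappa$-regular for every admissible $\kappa$.

Choose a smooth compactly supported function $f$, with derivatives bounded uniformly in $a$, such that $f(t)=1/(1+m_+t)$ on $[0,1+a-\delta/2]$. Put $h(t)=tf(t)$. On that interval
\begin{equation}\label{h}
h(a+u)-h(a)=(1+a)^2\frac u{1-u}.
\end{equation}
Define the {\it shift} of $Y$ by
$$\xi=\sum_\nu\xi_\nu,\qquad \xi_\nu=p^{-1}\bigl(\E h(|y_\nu|^2)-\E h(|\tilde y_\nu|^2)\bigr).$$
Let $\varpi_\nu=\kappa/n$ for ordinary rows and $\varpi_\nu=1$ for special rows. Taylor's formula gives $|\xi_\nu|\lesssim\varpi_\nu/p$, so $\sum|\xi_\nu|\lesssim\vt$.

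Let $1\le K\le\vt^{-1/20}$. An {\it observable} is a function
$$\phi(M)=\vt^{-1/2}\Re\int(g(z)-m_+)\,d\mathfrak n(z),$$
where $\mathfrak n$ is a complex measure of total variation at most $K$ on $\{|z-\lambda_+|\le K\vt,\ \eta\ge\vt/K\}$.

\head{Lemma 5} {\it Let $F(M)$ be a function of a fixed number of observables which is bounded by $K$ together with its partial derivatives up to order four. Then, with an absolute exponent $C$,
$$|\E F(M)-\E F(\tilde M+\xi\,\Id)|\lesssim K^C\vt^{1/2}.$$}

\head{Proof of Lemma 5} In this proof $\lesssim$ and $O(\cdot)$ may contain a factor $K^C$. At all spectral parameters used below, $\Theta\lesssim\vt^{1/2}$. Put $\gamma=(p\vt^{3/2})^{-1}\le1$.

We replace the rows one at a time. Fix $\nu$, write $y,\tilde y,\varpi$ for $y_\nu,\tilde y_\nu,\varpi_\nu$, and let $M^\circ$ correspond to the intermediate matrix with row $\nu$ set to zero. That matrix is $\kappa$-regular, and $G,g,\Delta$ now refer to it. We show that
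\begin{equation}\label{step}
\E F(M^\circ+y^*y)-\E F(M^\circ+\tilde y^*\tilde y+\xi_\nu\Id)=O(\gamma\vt\varpi).
\end{equation}
The shift accumulated in earlier steps is $O(\vt)$ and can be absorbed by translating the measures $\mathfrak n$. Since $\gamma\vt\sum\varpi_\nu\lesssim\vt^{1/2}$, the lemma follows from (\ref{step}).

{\it Exceptional events.} The first two derivatives of $F$ with respect to $M$ are bounded by $p^C$. For an ordinary row, the entries of $\E y^*y-\E\tilde y^*\tilde y$ are $O(\kappa s^2)$ and $\E|y|^4\lesssim p/n$. So, conditionally on $M^\circ$, the difference in (\ref{step}) is always at most $p^C\varpi$. We may therefore restrict to the overwhelming event that $M^\circ$ satisfies $|G_{jk}-\Pi_{jk}|\le q^{1/5}$ for all $j,k$ and $z$.

On this event all entries of $\Delta$ are bounded. They are $o(1)$, except for the diagonal entries in special columns. The column $i(\nu)$, if present, is ordinary for $M^\circ$. Outside an event of conditional probability $n^{-1}O(p^{-\infty})$ we have $|y|^2\le1+a-\delta/2$ and
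$$R(z):=f(|y|^2)\,y\Delta(z)y^*=o(1),$$
uniformly in $z$. This follows from (\ref{rownorm}), together with Lemma 1 and a grid if $n\le p^8$, and with (\ref{tall}) if $n>p^8$. The quantities $F$ and $R$ are always bounded by $p^C$, so this exceptional event is negligible too.

{\it Expansion.} We have
$$\frac{\det(M^\circ+y^*y-z)}{\det(M^\circ-z)}=1+yGy^*=(1+m_+|y|^2)(1+R(z)).$$
The first factor does not depend on $z$. Adding the row therefore changes $g$ by $-p^{-1}\partial_z\log(1+R)$. By Cauchy's formula,
\begin{equation}\label{incr}
\phi(M^\circ+y^*y)-\phi(M^\circ)=\Re\int\log(1+R)\,d\mathfrak n',
\end{equation}
where $\mathfrak n'$ has total variation $O(\gamma)$ and represents the functional $\psi\mapsto-p^{-1}\vt^{-1/2}\int\psi'\,d\mathfrak n$ on analytic functions. In particular,
\begin{equation}\label{transl}
\Re\int(g-m_+)\,d\mathfrak n'=p^{-1}\partial_t\phi(M^\circ+t\,\Id)|_{t=0}.
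\end{equation}
Expand $F(M^\circ+y^*y)$ in powers of $R$ and $\bar R$. Every term of positive degree, and the remainder, is an integral of total weight $O(\gamma)$. The linear term is $\sum_l\partial_lF\,\Re\int R\,d\mathfrak n_l'$, with $\partial_lF$ evaluated at $M^\circ$. Let $\tilde R$ be defined from $\tilde y$. We claim that
\begin{equation}\label{lin}
\E\,\partial_lF\,(R-\tilde R)=p\xi_\nu\,\E\,\partial_lF\,(g-m_+)+O(\vt\varpi),
\end{equation}
and that the terms of higher degree contribute $O(\gamma\vt\varpi)$ to the difference. By Lemma 4 a), replacing $g$ by $g_j$ for an ordinary $j$ changes $\partial_lF$ by $O(\vt^{1/2})$ in $L^2$. So Lemma 4 b) applies to $\partial_lF$, with error $O(\vt)$.

{\it Ordinary rows.} Let $1\le k\le3$. Let $Q$ be a monomial of degree $2k$ in the coordinates of $y$ and their conjugates, involving $\ell$ distinct indices. Then
\begin{equation}\label{mono}
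\bigl|\E f(|y|^2)^kQ(y)-\E f(|\tilde y|^2)^kQ(\tilde y)\bigr|\lesssim\varpi p^{-\ell}.
\end{equation}
To see this, integrate over these $\ell$ coordinates in turn. A coordinate $w$ enters $f^k$ smoothly through $|w|^2$, and there are three cases.
\begin{itemize}
\item If its multiplicity in $Q$ is odd, it gives a factor $O(|\E w|+\E|w|^3)=O(\varpi^{1/2}/p)$.
\item If its multiplicity is $4$ or $6$, it gives a factor $O(\varpi/p)$.
\item If its multiplicity is $2$, then up to $O(\varpi/p)$ the integration sets $w=0$ in $f^k$ and multiplies by the Gaussian value, $s$ or $0$.
\end{itemize}
The number of odd multiplicities is even. So both expectations in (\ref{mono}) are $O(\varpi p^{-\ell})$, unless all multiplicities equal $2$. In that case it remains to evaluate $f^k$ at the sum $S$ of the other squared moduli. This sum has mean $(p-\ell)s+O(\varpi)$ and variance $O(\varpi)$. Thus $\E f(S)^k=f((p-\ell)s)^k+O(\varpi)$ for both rows, and (\ref{mono}) follows.

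Consider a product of $k=2$ or $3$ factors $R$ or $\bar R$, and write each factor as a sum over two indices. Apply (\ref{mono}) to each pattern of coinciding indices. Bound the third entry of $\Delta$, if any, by a constant, and apply the Cauchy--Schwarz inequality to the first two. The difference between $y$ and $\tilde y$ is then $O(\varpi\E{\cal N})=O(\varpi\vt)$.

For the remainder, Lemma 1 with $r=4$ and the boundedness of the entries of $\Delta$ give
$$\E_y|R|^4\lesssim a^4|g-m_+|^4+\varpi^4+\varpi{\cal N}+a^4\bigl(p^{-2}\|\Delta\|_{HS}^2\bigr)^2 .$$
The expectation of this is $O(\varpi\vt)$, since $\varpi=a^2\vt$.

Finally, $\E_{y,\tilde y}(R-\tilde R)=\sum c_{jk}\Delta_{jk}$ with deterministic coefficients. By (\ref{mono}), $|c_{jj}|\lesssim\varpi/p$, and $|c_{jk}|\lesssim\varpi/p^2$ for $j\ne k$. Also $\sum c_{jj}=p\xi_\nu$. The terms with special $j$ contribute $O(\varpi\kappa/p)$. Lemma 4 b) applied to the others gives (\ref{lin}).

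{\it Special rows.} Here $\varpi=1$. Write $i=i(\nu)$, omitting the corresponding terms if $b_\nu=0$. Lemmas 1 and 4 give
$$\E_y\,y\Delta y^*=|b_\nu|^2\Delta_{ii}+t_\nu^2a(g-m_+)+O(\vt),\qquad \|y\Delta y^*\|_2+\bigl\||y|^2-\tau_\nu\bigr\|_2\lesssim\vt^{1/2}.$$
So it suffices to expand $F$ to first order, and $f(|y|^2)$ may be replaced by $f(\tau_\nu)$ at a cost $O(\vt)$. By Lemma 4 b),
$$\E\,\partial_lF\,R=h(\tau_\nu)\,\E\,\partial_lF\,(g-m_+)+O(\vt).$$
Here $h(\tau_\nu)=\E h(|y|^2)+O(\vt^{1/2})$ and $\|g-m_+\|_1\lesssim\vt^{1/2}$. The same computation applies to $\tilde y$, and (\ref{lin}) follows.

{\it The shift.} Put $F'(M)=\partial_tF(M+t\,\Id)|_{t=0}$. By (\ref{transl}) and (\ref{lin}),
$$\E F(M^\circ+y^*y)-\E F(M^\circ+\tilde y^*\tilde y)=\xi_\nu\E F'(M^\circ)+O(\gamma\vt\varpi).$$
By Cauchy's formula, $\vt\partial_t\phi$ and $\vt^2\partial_t^2\phi$ are again observables, with $K$ replaced by a power of $K$ in the bound on the total variation. All observables have moments $O(1)$ by Lemma 3. By (\ref{incr}), adding $\tilde y$ changes them by $O(\gamma\vt^{1/2})$ in $L^2$. Hence
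$$\E F(M^\circ+\tilde y^*\tilde y+\xi_\nu\Id)-\E F(M^\circ+\tilde y^*\tilde y)=\xi_\nu\E F'(M^\circ)+O\bigl(|\xi_\nu|\gamma\vt^{-1/2}+\xi_\nu^2\vt^{-2}\bigr).$$
The error is $O(\gamma^2\vt\varpi)$, which gives (\ref{step}). Lemma 5 is proven.

\head{Lemma 6} {\it a) If $\kappa=p^{1/3+5\ep}$ and $\xi=O(p^{-2/3})$, then the Tracy--Widom law holds for $M-\xi\,\Id$, and $p^{1/3}(g(z_0)-m_+)$ is tight.

b) If $\xi\ge\vt p^{-6\ep}$ and $\xi p^{2/3}\to\infty$, then $\P(\lambda_1(M)>\lambda_++\xi/4)\to1$.}

\head{Proof of Lemma 6} a) Put $L=p^{-2/3+21\ep}$, $\ell=p^{-2/3-\ep}$ and $\eta_1=p^{-2/3-100\ep}$. For $E=\lambda_++O(p^{-2/3})$ let
$$\phi_E=\frac p\pi\int_E^{\lambda_++L}\Im g(t+\sqrt{-1}\,\eta_1)\,dt .$$
This is an observable with $K=p^{106\ep}$. The following applies both to $M$ and to $\tilde M+\xi\,\Id$.

By Lemma 3 b) we may assume that there are no eigenvalues above $\lambda_++L/2$. Each eigenvalue contributes to $\phi_E$ a number in $[0,1]$. If $|\lambda-E|\ge\ell$, the contribution of $\lambda$ is
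$$1(\lambda>E)+O\Bigl(\frac{\eta_1L^3\ell^{-2}}{(\lambda-\lambda_+)^2+L^2}\Bigr).$$
The sum of these errors is $\lesssim p\eta_1L^2\ell^{-2}\Im g(\lambda_++\sqrt{-1}\,L)$. By Lemma 3 a), its expectation is $\lesssim p\eta_1L^{5/2}\ell^{-2}\to0$.

Take a smooth decreasing $\chi$ equal to $1$ on $(-\infty,-2/3]$ and to $0$ on $[-1/3,\infty)$, and let $F=\prod_{j\le k}\chi(\phi_{E_j}-j)$. Then
$$\P(\lambda_j\le E_j-\ell,\ j\le k)-o(1)\le\E F\le\P(\lambda_j\le E_j+\ell,\ j\le k)+o(1).$$
Lemma 5 and the Gaussian theorem give the first assertion. Tightness holds for $\tilde M+\xi\,\Id$ by Lemma 3 a) with $\kappa=p^{1/3}$, and Lemma 5 transfers it to $M$.

b) Fix $A\ge1$. Apply Lemma 3 a) with $\kappa=p^{1/3}$ to $\tilde M$ at $z=\lambda_+-\xi/2+\sqrt{-1}\,\xi/A$. It gives $P(g)=o(\xi)$ in probability. By (\ref{disc}),
$$g-m_+=\pm(1+a)^{-2}(z-\lambda_+)^{1/2}+o(\sqrt\xi).$$
Thus $c\sqrt\xi\le\Im g\le C\sqrt\xi$ with probability tending to one, where $c,C$ do not depend on $A$. By Lemma 5 with $K=p^{7\ep}$, the same holds for $M$ at the point $E+\sqrt{-1}\,\xi/A$, where $E=\lambda_++\xi/2$. But $\lambda_1(M)\le\lambda_++\xi/4$ implies
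$$\Im g(E+\sqrt{-1}\,\xi/A)\le17A^{-1}\Im g(E+\sqrt{-1}\,\xi).$$
For large $A$ this contradicts the two bounds. Lemma 6 is proven.

\section{Proof of Theorem 1}

We return to $Y=s^{1/2}X$ and put
$$\kappa_0=np\max_{\nu,j}\E\min(\theta_{\nu j},\theta_{\nu j}^2).$$
Call an entry {\it large} if $|y_{\nu j}|>q$. Call it {\it isolated} if it is the only large entry in its row and in its column. Let $\F$ be generated by the positions and values of the large entries. Given $\F$, the other entries are independent.

Let $\hat\theta$ be a function of $\theta$ with $\hat\theta=\theta$ for $\theta\le1/2$ and $-a\le\hat\theta\le\min(\theta,1-\delta)$. Define a matrix $Y_1$ as follows.
\begin{itemize}
\item A row containing a non-isolated large entry is replaced by zero.
\item A row containing an isolated large entry, of squared modulus $\theta$, is multiplied by the number $t\in[0,1]$ with $t^2(a+\theta)=a+\hat\theta$.
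\item The other rows are unchanged.
\end{itemize}
Then $M_1:=Y_1^*Y_1\le M$.

\head{Lemma 7} {\it Let $p^{1/3}\le\kappa_1\le p^{0.96}$, $\kappa_0\lesssim\kappa_1$ and $\kappa=\kappa_1p^{5\ep}$. Assume {\rm (i)}, except that in the complex case $|\E y_{\nu j}^2|\lesssim\kappa_1s^2$ suffices. With probability tending to one, $Y_1$ is $\kappa$-regular conditionally on $\F$. Its shift satisfies
\begin{equation}\label{shift}
\frac{p\,\xi}{(1+a)^2}=\sum_{\nu,j}\E\Bigl[\frac{\hat\theta_{\nu j}}{1-\hat\theta_{\nu j}}-\theta_{\nu j}\Bigr]+o(\kappa_1)
\end{equation}
in probability. If $\kappa_1=p^{1/3}$, all large entries are isolated with probability tending to one.}

\head{Proof of Lemma 7} For $l=0,1,2$ we have $\E[|y|^l;|y|>q]\lesssim q^{l-4}\kappa_1s^2$. So an entry conditioned not to be large satisfies (\ref{reg}), and
$$\E|w|^2-s=-\E[\theta;\theta>q^2]+O(\kappa s^3),\qquad\E|w|^4=(1+o(1))\,\E[\theta^2;\theta\le q^2].$$
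The expected number of large entries is $o(\kappa)$. The expected number of non-isolated ones is $O(\kappa\vt)$. This is $o(\kappa_1)$, and it is $o(1)$ if $\kappa_1=p^{1/3}$. Regularity and the last assertion follow.

For an ordinary row, put $u=|y_\nu|^2-a$ and expand (\ref{h}) to second order. Rosenthal's inequality gives $\E|u|^3\lesssim q^2\sum_j\E|w_{\nu j}|^4+(\kappa/n)^{3/2}$. Hence
$$\frac{p\,\xi_\nu}{(1+a)^2}=\sum_j\bigl(\E|w_{\nu j}|^2-s+(1+O(q^2))\E|w_{\nu j}|^4\bigr)+O\bigl(n^{-1}+(\kappa/n)^{3/2}\bigr).$$
A row with an isolated large entry contributes $\hat\theta/(1-\hat\theta)+O(\vt^{1/2})$. A row that was replaced by zero contributes $O(1)$.

Now sum over the rows. The errors add up to $O(\kappa\vt^{1/2})+o(\kappa_1)=o(\kappa_1)$. Extending the sum over ordinary rows to all rows costs $O(\kappa^2/n)=o(\kappa_1)$. The sum of $\hat\theta/(1-\hat\theta)$ over all large entries has variance $O(\kappa_1)$, so it may be replaced by its mean. Finally, $\theta/(1-\theta)-\theta=\theta^2(1+O(q^2))$ for $\theta\le q^2$. Lemma 7 is proven.

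\head{Remark 4} Suppose that all $\theta_{\nu j}\le1/2$ and $\kappa_0=O(p^{1/3})$. Then Lemmas 6 and 7 give the Tracy--Widom law with $\mu_{n,p}$ multiplied by $1+(np)^{-1/2}\sum\E\,\theta_{\nu j}^2/(1-\theta_{\nu j})$. This explains the form of (iii).
\medskip

For the rest of this section assume (i), $\kappa_0=o(p^{1/3})$, and that $\max\theta_{\nu j}\le10$ with probability tending to one. Take $\kappa_1=p^{1/3}$, and $\hat\theta=-a$ for $\theta>1/2$. The summands in (\ref{shift}) are then $O(\kappa_0s^2)$.

Thus there are events in $\F$, of probability tending to one, on which all large entries are isolated and have $\theta\le10$, $Y_1$ is conditionally regular, and $\xi=o(p^{-2/3})$. We call realizations of $\F$ in these events {\it typical}, and we condition on any sequence of them. By Lemma 6 a), the Tracy--Widom law holds for $M_1$. Moreover,
$$M=M_1+B^*B,$$
where the rows of $B$ are those rows of $Y$ that have an entry with $\theta>1/2$. Denote them by $y_1,\dots,y_r$. Let the large entry of $y_k$ lie in column $i_k$ and have squared modulus $\theta_k$. The rows $y_k$ are independent of $M_1$, and the columns $i_k$ are distinct and ordinary for $Y_1$. With $G=(M_1-z)^{-1}$, define $\Xi(z)$ by
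\begin{equation}\label{Xi}
\Id+BG(z)B^*={\rm diag}\Bigl(\frac{1-\theta_k}{1+a}\Bigr)+\Xi(z).
\end{equation}

\head{Lemma 8} {\it Let $E=\lambda_++u\sigma$ with $u\in{\mathbb R}$ fixed, and let $v_k>0$ be deterministic. Then
$$\frac{p^{1/3}}{\sum_kv_k}\Bigl(\sum_{k,l}v_kv_l|\Xi_{kl}(E)|^2\Bigr)^{1/2}$$
is tight.}

\head{Proof of Lemma 8} Since $1+m_+(a+\theta_k)=(1-\theta_k)/(1+a)$, we have
$$\Xi_{kl}=y_k\Delta y_l^*+m_+\bigl(y_ky_l^*-\delta_{kl}(a+\theta_k)\bigr).$$
Consider $z=z_0$ first. Here $n\max\E|w|^4\lesssim p^{-2/3}$. If the entries of $\Delta$ are bounded, Lemma 1 with $r=2$ gives
$$\E_B|\Xi_{kl}|^2\lesssim|\Delta_{i_ki_l}|^2+s\sum_j(|\Delta_{i_kj}|^2+|\Delta_{ji_l}|^2)+s^2\|\Delta\|_{HS}^2+|g-m_+|^2+p^{-2/3}.$$
By (\ref{ward}) and Lemma 4 c), the expectation of this on ${\cal A}_A$ is $O(p^{-2/3})$. By Lemma 6 a), ${\cal A}_A$ has probability close to one when $A$ is large. This proves the assertion at $z_0$, and shows also that $p^{1/3}\sum v_k|\Xi_{kk}(z_0)|/\sum v_k$ is tight.

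By the Tracy--Widom law for $M_1$, $p^{-2/3}/{\rm dist}(E,{\rm spec}\,M_1)$ is tight. So there is a tight variable $C'$ such that every eigenvalue $\lambda$ of $M_1$ satisfies
$$\Bigl|\frac1{\lambda-E}-\frac1{\lambda-z_0}\Bigr|\le C'\Im\frac1{\lambda-z_0}.$$
The spectral theorem and the Cauchy--Schwarz inequality give
$$|\Xi_{kl}(E)-\Xi_{kl}(z_0)|^2\le C'^2\,\Im\Xi_{kk}(z_0)\,\Im\Xi_{ll}(z_0).$$
Lemma 8 is proven.

\head{Proof of Theorem 1} Conditions (ii) and (iii) imply $\kappa_0=o(p^{1/3})$. By (iii), with probability tending to one all $\theta_{\nu j}<1$ and $\sum_k(1-\theta_k)^{-1}=o(p^{1/3})$. We include this in the definition of a typical realization.

Apply Lemma 8 with $v_k=(1-\theta_k)^{-1}$, and conjugate (\ref{Xi}) by ${\rm diag}(\sqrt{v_k})$. We find that $\Id+BG(E)B^*$ is positive definite with probability tending to one. In that case $\Id+tBG(E)B^*$ is positive definite for all $t\in[0,1]$. So no eigenvalue of $M_1+tB^*B$ crosses $E$, and $M$ and $M_1$ have the same number of eigenvalues above $E$. This holds simultaneously for any finite set of points $E=\lambda_++u\sigma$. The Tracy--Widom law therefore passes from $M_1$ to $M$. Theorem 1 is proven.

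\section{Proof of Theorem 2}

In this section the entries are identically distributed. We need an elementary fact. Let $S$ be a sum of independent variables with values in $[0,t]$, and let $v$ be its variance. Then, with an absolute constant $c>0$,
\begin{equation}\label{anti}
\P(S\ge\E S-t/4)\ge c,\qquad\mbox{and}\quad\P(S\ge\E S+c\sqrt v)\ge c\ \mbox{ if } v\ge t^2/32 .
\end{equation}
Indeed, if $v\ge t^2/32$ then $\E(S-\E S)^4\le35v^2$. So $\E(S-\E S)_+\ge c\sqrt v$, and the Paley--Zygmund inequality applies. If $v<t^2/32$, use Chebyshev's inequality.

\head{Lemma 9} {\it Assume {\rm (i)} and $\P(\lambda_1(M)\le\lambda_++1)\to1$. Let $t=t(n,p)\ge10$ satisfy $\liminf np\,\P(\theta\ge t)>0$. Then $n\E(\theta-t)_+\ge t/4$ for all large $p$.}

\head{Proof of Lemma 9} Let $Z$ be the number of entries with $\theta\ge t$. By symmetry,
$$\P(\lambda_1>\lambda_++1\mid\theta_{11}\ge t)=\frac{\E[Z;\lambda_1>\lambda_++1]}{\E Z}.$$
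This tends to zero, since $\E Z^2\lesssim(\E Z)^2$. Now $\lambda_1\ge\sum_\nu\theta_{\nu1}$ and $\lambda_++1\le a^{-1}+4$. So the sum $S=\sum_{\nu\ge2}\min(\theta_{\nu1},t)$, which is independent of $\theta_{11}$, is at most $a^{-1}+4-t$ with probability tending to one. On the other hand, $\E S\ge a^{-1}-1-n\E(\theta-t)_+$. By (\ref{anti}), $n\E(\theta-t)_+\ge3t/4-5\ge t/4$. Lemma 9 is proven.

\head{Lemma 10} {\it Suppose that $\E y=0$, $\E\theta=s$, $\theta\le11$, and $\P(\lambda_1(M)\le\lambda_++p^{-1/10})\to1$. Then $np\,\E\theta^2\lesssim p^{19/20}$.}

\head{Proof of Lemma 10} A column has squared norm at most $\lambda_1$, and this squared norm has mean $a^{-1}$. So the second part of (\ref{anti}) gives $n\E\theta^2\lesssim1$.

Put $d=p^{-1/10}$, $E=\lambda_++2d$ and $b=1+a$. Let $Y_j$ consist of the first $j$ columns of $Y$, and let $\Omega_j=\{\|Y_j\|^2\le\lambda_++d\}$. These events decrease with $j$, and $\P(\Omega_p)\to1$. We can therefore choose $j>p-\sqrt p$ with $\P(\Omega_{j-1}\setminus\Omega_j)\lesssim p^{-1/2}$.

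On $\Omega_j$ put $\Gamma_j=(E-Y_j^*Y_j)^{-1}$ and $\gamma_j=p^{-1}\Tr\Gamma_j\le1/d$. Let $h$ be the $j$-th column. On $\Omega_{j-1}$ define
$$U=E-|h|^2-h^*Y_{j-1}\Gamma_{j-1}Y_{j-1}^*h .$$
On $\Omega_j$ we have $U=1/(\Gamma_j)_{jj}>0$.

By Rosenthal's inequality, $E-|h|^2$ is bounded in every $L^r$. Given $h$, the coordinates of $Y_{j-1}^*h$ are independent. They have variance $a|h|^2/p$ and eighth moment $\lesssim(a|h|^2/p)^4+n^{-1}\sum_\nu|h_\nu|^4$. Hence $\E|Y_{j-1}^*h|^8\lesssim1$, and
\begin{equation}\label{U4}
\E[U^4;\Omega_{j-1}]\lesssim d^{-4}.
\end{equation}

Averaging over $h$ gives
$$\E_hU=E-a^{-1}+s(j-1)-aE\gamma_{j-1}\le2b+2d-b^2\gamma_{j-1}.$$
Exchangeability of the columns gives $\E[1/U;\Omega_j]=(p/j)\E[\gamma_j;\Omega_j]$. By interlacing, $|\gamma_j-\gamma_{j-1}|\le1/(pd)$ on $\Omega_j$. Since $(U-b)^2/U=U-2b+b^2/U$, we obtain
\begin{align*}
\E[(U-b)^2/U;\Omega_j]&=\E[U-2b+b^2\gamma_{j-1};\Omega_j]+O(p^{-1/2}/d)\\
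&=\E[U-2b+b^2\gamma_{j-1};\Omega_{j-1}]+O(p^{-1/4}/d)\lesssim d .
\end{align*}
On $\Omega_j$ we have $0<U\le E-|h|^2$. So the Cauchy--Schwarz inequality gives $\E[(U-b)^2;\Omega_j]\lesssim d^{1/2}$. By (\ref{U4}),
$$\E[(U-b)^2;\Omega_{j-1}]\lesssim d^{1/2}+p^{-1/4}d^{-2}\lesssim p^{-1/20}.$$

Finally, $E-U$ is a quadratic form in $h$ whose diagonal coefficients are at least $1$. Its diagonal and off-diagonal parts are uncorrelated. Its variance over $h$ is therefore at least $n\,{\rm Var}\,\theta=n\E\theta^2-1/p$. Lemma 10 is proven.

\head{Proof of Theorem 2} The proof has three steps.

{\it Step 1: bounded entries.} By (ii), $n\E(\theta-10)_+\to0$. Lemma 9, applied along subsequences, shows that $np\,\P(\theta\ge10)\to0$.

Replace $y$ by $y1(\theta<10)$, subtract the mean, and rescale to variance $s$. Call the new matrix $Y'$. By (ii), the matrix of means has norm $o(p^{1/3}s)$, and the scaling factor is $1+o(p^{1/3}s)$. Since $s\lambda_+\lesssim1/p$, these operations change $\lambda_1$ by $o(p^{-2/3})$ in probability. So $\lambda_1(Y'^*Y')$ has the same limit law. The new entries satisfy $\theta'\le11$, and $|\E y'^2|=o(p^{1/3}s^2)$ in the complex case. Put $\kappa'=np\,\E\theta'^2$. By (ii),
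$$\kappa_0\lesssim\kappa'+o(p^{1/3}).$$

{\it Step 2: $\kappa_0=o(p^{1/3})$.} By Lemma 10, $\kappa'\lesssim p^{19/20}$. Suppose that $\kappa'/p^{1/3}\to c\in(0,\infty]$ along a subsequence. Apply Lemma 7 to $Y'$ with $\hat\theta=\min(\theta,1-\delta)$. Take $\kappa_1=p^{1/3}$ if $c<\infty$, and $\kappa_1=\kappa'$ if $c=\infty$. For $0\le\theta\le11$ we have
$$\theta^2\le\frac{\hat\theta}{1-\hat\theta}-\theta\lesssim\theta^2 .$$
So $\kappa'/(2p)\le\xi\lesssim\kappa_1/p$ with probability tending to one. Recall that $M_1\le Y'^*Y'$.

If $c<\infty$, Lemma 6 a) gives $F_\beta(u)\le F_\beta(u-c')$ for some $c'>0$ and all $u$, which is impossible. If $c=\infty$, Lemma 6 b) shows that $p^{2/3}(\lambda_1-\lambda_+)\to\infty$ in probability, which is impossible too. Thus $\kappa'=o(p^{1/3})$, and hence $\kappa_0=o(p^{1/3})$.

{\it Step 3: nearly critical entries.} We return to $Y$. The setting of Lemma 8 now applies. Put $\lambda=\lambda_1(M_1)$ and $\lambda'=\lambda_1(M)$. We have $\lambda\le\lambda'$, and both have the same limit law. Therefore
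\begin{equation}\label{close}
p^{2/3}(\lambda'-\lambda)\to0\quad\mbox{in probability.}
\end{equation}

Suppose that (iii) fails. The entries with $\theta\le1/2$ contribute $O(\kappa_0p^{-1/3})=o(1)$ to (1.1). So, along a subsequence, the sum
$$\sum_k\min\{1,\ p^{-1/3}/(1-\theta_k)_+\},$$
taken over the entries with $\theta>1/2$, has expectation bounded below. It is a sum of independent variables in $[0,1]$, one for each entry of $Y$. By the Paley--Zygmund inequality it exceeds some $c>0$ with probability at least $c$.

We can therefore fix a sequence of typical realizations of $\F$ for which this happens and (\ref{close}) holds conditionally. Choose $v_k>0$ with
$$v_k(1-\theta_k)\le1,\qquad\sum v_k=cp^{1/3}.$$
Let $\psi$ be a unit eigenvector of $M_1$ for $\lambda$, chosen uniformly at random in the eigenspace, and put
$$W=p^{2/3}\sum_kv_k|y_k\psi|^2 .$$

We first show that $W\to0$ in probability. If $\lambda'<E'<E$, then $B(E'-M_1)^{-1}B^*\le\Id$, and consequently
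$$\Bigl(\frac1{E'-\lambda}-\frac1{E-\lambda}\Bigr)B\psi\psi^*B^*\le\Id+BG(E)B^* .$$
Conjugate by ${\rm diag}(\sqrt{v_k})$ and take $E=\lambda_++u\sigma$. By (\ref{Xi}) and Lemma 8, the largest eigenvalue of the right-hand side is bounded above in probability. For large fixed $u$ we have $\lambda'<E-p^{-2/3}$ with probability close to one. By (\ref{close}) we may take $E'-\lambda=o(p^{-2/3})$. This gives $W\to0$.

We now show the opposite. For a large constant $A$, let $\cal A$ be the intersection of ${\cal A}_A$ with the events $|\lambda-\lambda_+|\le Ap^{-2/3}$ and $\max_j|G_{jj}(z_0)|\le A$. Then $\P({\cal A})\ge1/2$ for large $p$. On $\cal A$,
$$|\psi_j|^2\lesssim p^{-2/3}\Im G_{jj}(z_0)\lesssim p^{-2/3}.$$
So the special columns carry mass $O(\kappa p^{-2/3})=o(1)$ of $\psi$. The ordinary columns of $Y_1$ are exchangeable, and $\cal A$ is invariant under their permutations. For ordinary $i$, this and Lemma 4 c) give
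$$\E[|\psi_i|^2;{\cal A}]\ge\frac1{3p},\qquad\E[|\psi_i|^4;{\cal A}]\lesssim p^{-2}.$$
Write $y_k\psi=y_{ki_k}\psi_{i_k}+R_k$. Given $M_1$ and $\psi$, the variable $R_k$ has mean $O(\kappa s^2\sqrt p)=o(p^{-1/2})$. By (\ref{R1}), on $\cal A$ its fourth moment is $\lesssim s^2(1+\kappa p^{-2/3})\lesssim p^{-2}$. Since $1/2<\theta_k\le10$, we conclude that
$$\E[|y_k\psi|^2;{\cal A}]\gtrsim p^{-1},\qquad \E[|y_k\psi|^4;{\cal A}]\lesssim p^{-2}.$$
Thus $\E[W;{\cal A}]\gtrsim1$ and $\E[W^2;{\cal A}]\lesssim1$. By the Paley--Zygmund inequality, $W$ does not tend to zero. This contradiction proves (iii). Theorem 2 is proven.

\section{Proof of Theorem 3}

Put $T=\sqrt{np}$, $\bar F(t)=\P(|x|^2\ge t)$ and $J(t)=\E(|x|^2-t)_+$. Condition (\ref{tail}) says that $t^2\bar F(t)\to0$.

\medskip
b) Under (\ref{tail}), both $np\,\E[\theta;\theta>1]$ and $np\,\P(\theta>1/2)$ tend to zero. So (ii) holds, and (iii) is equivalent to $\E[|x|^4;|x|^2\le T/2]=o(p^{1/3})$. Moving the truncation from $T/2$ to $\sqrt n$ changes this expectation by $o(\log p)$. Theorems 1 and 2 now give b).

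\medskip
c) Under (\ref{tail}), the left-hand side of (\ref{trunc}) is $o(\log n)$. So the law holds when $p\ge c\log^3n$.

Conversely, suppose that the law holds along $p=p(n)$. We may assume that $x$ is unbounded. For large $t$, let $n$ be the least integer with $np(n)\bar F(t)\ge1$. Then $np\bar F(t)\lesssim1$. If $t<10T$, this gives $\bar F(t)\lesssim t^{-2}$. If $t\ge10T$, Lemma 9 gives $nJ(t)\ge t/4$. Then $t\le4n$, so $p\gtrsim\log^3t$, and $\bar F(t)\lesssim1/(np)\lesssim J(t)/(tp)$. In both cases
$$\bar F(t)\lesssim\frac1{t^2}+\frac{J(t)}{t\log^3t}.$$
Integrate from $t$ to $\infty$ and use that $J$ decreases. We get $J(t)\lesssim1/t+J(t)/\log^2t$, and hence $J(t)\lesssim1/t$. It follows that $np\,\E[\theta;\theta>1]\le2TJ(T/2)\lesssim1$, so (ii) holds. Theorem 2 now gives (iii), and in particular $T^2\bar F(T)\to0$ along the sequence. Each value of $T$ is at most a constant multiple of the preceding one, so (\ref{tail}) follows.

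Next suppose that $p/\log^3n\to0$ along a subsequence. Choose a continuous decreasing function $e(t)\to0$ with $e(n)\log n\ge p^{1/3}$ along that subsequence. Take $x$ satisfying (i) with $\P(|x|^4>t)=e(t)/t$ for large $t$. Then (\ref{tail}) holds. The left-hand side of (\ref{trunc}) is at least $e(n)(\log n-C)$, so the law fails by b).

\medskip
a) A finite fourth moment implies (\ref{tail}) and (\ref{trunc}), and hence the law. Conversely, suppose that the law holds along every sequence. Part c) with $p=n$ gives (\ref{tail}). If $\E|x|^4=\infty$, we can let $p\to\infty$ so slowly that (\ref{trunc}) fails, which contradicts b). Theorem 3 is proven.

\end{document}
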